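\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\frakk}{\mathfrak k}

\title[Small CMC spheres in higher codimension]{A short construction of small
constant mean curvature spheres in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

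\begin{document}

\begin{abstract}
Mazzeo, Pacard and Zolotareva constructed small constant mean curvature spheres
of any codimension near the nondegenerate critical points of the partial scalar
curvature, and more generally near the critical points of a reduced energy. We
give a short proof of both results. The sphere and the minimal ball which it
bounds are obtained together from one local boundary value problem, which is
linearized only at the Euclidean ball.
\end{abstract}

\maketitle

\section{Introduction}

The boundary $K$ of a region $Q$ has constant mean curvature (CMC) equal to $h$
exactly when $Q$ is stationary for the energy
\[
\calE_h(Q)=\Vol_k(K)-h\,\Vol_{k+1}(Q),\qquad k=\dim K .
\]
This energy is still defined when $Q$ is a compact submanifold of positive
codimension with boundary $K$. Its stationary points are the solutions of
\begin{equation}\label{cmc}
H_Q=0\ \text{ on } Q,\qquad H_K=h\,n\ \text{ on } K,
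\end{equation}
where $H$ is the mean curvature vector and $n$ is the inward unit conormal.
Following Mazzeo, Pacard and Zolotareva \cite{MPZ}, who were motivated by work
of Almgren \cite{A}, we say that $K$ has \emph{constant mean curvature} $h$ if
it bounds such a $Q$. This equilibrium condition was also studied by Morgan and
Salavessa \cite{MS}.

In codimension one, Ye \cite{Ye} found small CMC spheres around each
nondegenerate critical point of the scalar curvature. Pacard and Xu \cite{PX}
dispensed with nondegeneracy by using a reduced energy in place of the scalar
curvature. Both results were extended to every codimension in \cite{MPZ}, and
this note gives a short proof of that extension.

Let $(M^{m+1},g)$ be a smooth closed Riemannian manifold, and fix $1\le k\le m$
and $\alpha\in(0,1)$. The \emph{partial scalar curvature} is the function on the
Grassmann bundle $G_{k+1}(TM)$ whose value at a plane $\Pi\subset T_pM$ with
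orthonormal basis $e_1,\dots,e_{k+1}$ is
\[
\calR_{k+1}(\Pi)=\sum_{i,j=1}^{k+1} g\big(R(e_i,e_j)e_j,e_i\big).
\]
Put $\calS^k_\e(\Pi)=\{\exp_p x: x\in\Pi,\ |x|=\e\}$. As in the construction of
\cite{MPZ}, H\"older norms of normal fields along this sphere are taken in the
rescaled metric $\e^{-2}g$. A field of norm $\calO(\e^2)$ therefore has length
$\calO(\e^3)$ for $g$.

\begin{theorem}[\cite{MPZ}]\label{T1}
Let $\Pi$ be a nondegenerate critical point of $\calR_{k+1}$. For every small
$\e>0$ there are a plane $\Pi_\e$ with
$\operatorname{dist}(\Pi_\e,\Pi)\le C\e^2$ and a smooth embedded $k$-sphere of
constant mean curvature $k/\e$ which is the normal graph over
$\calS^k_\e(\Pi_\e)$ of a section of $\calC^{2,\alpha}$ norm at most $C\e^2$.
\end{theorem}

This is deduced from the following statement, which makes no assumption on the
curvature.

\begin{theorem}[\cite{MPZ}]\label{T2}
There are $\e_0,C>0$ for which formula \eqref{Psi} below defines a smooth
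function $\Psi$ on $G_{k+1}(TM)\times(-\e_0,\e_0)$ with these properties.
\begin{itemize}
\item[(a)] $\Psi$ is even in $\e$, and $\Psi(\cdot,0)=\calR_{k+1}$.
\item[(b)] If $0<\e<\e_0$ and $\Pi$ is a critical point of $\Psi(\cdot,\e)$,
there is a smooth embedded $k$-sphere $K_\e(\Pi)$ of constant mean curvature
$k/\e$ which is the normal graph over $\calS^k_\e(\Pi)$ of a section of
$\calC^{2,\alpha}$ norm at most $C\e^2$.
\end{itemize}
\end{theorem}

These contain Theorems 1.1 and 1.2 of \cite{MPZ} (we refer to the arXiv version,
where the distance bound is stated as $C\e$), and \eqref{Psi} is the formula
used there. That paper also computes the coefficient of $\e^2$ in $\Psi$. This
coefficient enters neither theorem, and we do not compute it.

The general strategy is the variational reduction of \cite{PX,MPZ}, and the
eigenvalues in Lemma~\ref{lin} are those found in \cite{MPZ}. The proof is
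shorter for three reasons. First, \cite{MPZ} solves a Plateau problem for each
boundary, differentiates the solution to obtain a nonlocal Jacobi operator, and
then solves a second nonlinear problem for the boundary. Here \eqref{cmc} is
treated as a single local system. Second, we expand neither the mean curvatures
of geodesic balls and spheres nor the corrections to them. Curvature appears
only when a quadratic form is integrated over the unit ball and sphere. Third,
the error left by the reduction is identified with a Euclidean Killing field.
One variation of $\Pi$, in the direction of this field, replaces the three
families of variations and the coupled inequalities of \cite{MPZ}.

Several of the devices used are known from other settings. Applying the implicit
function theorem at radius zero goes back to \cite{Ye}; see also Nardulli
\cite{N}. That the correction does not affect the leading term of a reduced
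energy is a general principle of perturbation theory \cite{AM}. Our linearized
boundary condition is of Venttsel type, and we regard it as an elliptic equation
on the boundary, as is usual for such conditions \cite{LT}. No result from these
works or from \cite{MPZ} is used. Beyond elementary Riemannian geometry we need
only the implicit function theorem and linear Schauder theory.

Section~2 sets up the boundary value problem and inverts its linearization.
Section~3 constructs approximate solutions and proves the theorems. Two routine
verifications are placed in the Appendix.

\section{Preliminaries}

\subsection{The first variation}
If a $\calC^2$ submanifold $Q$ with boundary $K$ moves with velocity $V$, the
first variation formulas for the volumes of $K$ and $Q$ give
\begin{equation}\label{var}
\frac{d}{dt}\calE_h(Q_t)\Big|_{t=0}
=-\int_K g(H_K-h\,n,V)+h\int_Q g(H_Q,V).
\end{equation}

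\subsection{Perturbations of the Euclidean ball}
Write $\RR^{m+1}=\RR^{k+1}\oplus\RR^{m-k}$, with its Euclidean metric $g_0$. Let
$B$ be the closed unit ball of $\RR^{k+1}$, $|B|$ its volume, and $S=\del B$.
Then $B$ solves \eqref{cmc} with $h=k$. Denote by $\pi_B$ and $\pi_S$ the
Euclidean orthogonal projections onto the normal spaces
\[
N_yB=\RR^{m-k},\qquad N_\Theta S=\RR\,\Theta\oplus\RR^{m-k}
\qquad (y\in B,\ \Theta\in S).
\]

Let $\frakk$ be the space of Killing fields $Z(y)=a+Ay$, where $a\in\RR^{m+1}$
and $A$ is a skew matrix which maps each of the two summands into the other.
Along $S$,
\[
\pi_SZ=\langle a,\Theta\rangle\,\Theta+\pi_Ba+A\Theta .
\]
Hence $\|Z\|:=\|\pi_SZ\|_{L^2(S)}$ is a norm on $\frakk$. The space
$\calK=\pi_S\frakk$ consists of the normal fields $u\,\Theta+w$ in which
$u:S\to\RR$ is linear and $w:S\to\RR^{m-k}$ is affine. Let $P$ be the $L^2$
projection onto the orthogonal complement of $\calK$. It deletes the spherical
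harmonics of degree $1$ from $u$, and those of degrees $0$ and $1$ from $w$. We
use the following spaces, with rotation invariant norms:
\begin{align*}
\calX&=\{(u,w)\in\calC^{2,\alpha}(S)\times\calC^{2,\alpha}(B;\RR^{m-k}):\
u\,\Theta+w|_S\perp\calK\},\\
\calY&=\calC^{0,\alpha}(B;\RR^{m-k})\times
\{\Phi\in\calC^{0,\alpha}(NS):\ \Phi\perp\calK\}.
\end{align*}

Fix a smooth function $\chi$ equal to $0$ near $0$ and to $1$ near $1$. For
small $v=(u,w)\in\calX$, the map
\[
X_v(y)=y+\chi(|y|)\,u(y/|y|)\,y+w(y)
\]
embeds $B$ in $U=\{y\in\RR^{m+1}:|y|<2\}$. Given a smooth metric $\gamma$ on
$U$, set
\[
\calM(\gamma,v)=\big(\pi_BH_Q,\ P\,\pi_S(H_K-k\,n)\big)\in\calY .
\]
Here $H_Q$, $H_K$ and $n$ are computed for $Q=X_v(B)$ in the metric $\gamma$,
and are regarded through $X_v$ as $\RR^{m+1}$-valued functions on $B$ or $S$.
At each point they are smooth functions of the $2$-jet of $X_v$ and the $1$-jet
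of $\gamma$. Composition with a smooth function is a smooth operation on
$\calC^{0,\alpha}$. So $\calM$ is jointly smooth in $v$ and in any finite set of
parameters on which $\gamma$ depends smoothly.

\subsection{The linearization at the Euclidean ball}
Let $\Delta$ and $\Delta_S$ be the Laplacians of $B$ and $S$. By Schauder theory
\cite[Chapter 6]{GT}, the following maps are isomorphisms:
\begin{equation}\label{schauder}
\begin{aligned}
\Delta_S-1&:\ \calC^{2,\alpha}(S)\to\calC^{0,\alpha}(S),\\
w\mapsto(\Delta w,w|_S)&:\ \calC^{2,\alpha}(B)\to
\calC^{0,\alpha}(B)\times\calC^{2,\alpha}(S).
\end{aligned}
\end{equation}

\begin{lemma}\label{lin}
The operator $L=D_v\calM(g_0,0):\calX\to\calY$ is an isomorphism.
\end{lemma}

\begin{proof}
If $v=(tu,0)$, then $Q$ is a domain in $\RR^{k+1}$, so $H_Q=0$. The classical
formula for the variation of the mean curvature of a round hypersphere gives
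$H_K=\big(k-t(\Delta_Su+ku)+\calO(t^2)\big)\,n$, and $n=-\Theta+\calO(t)$.

If $v=(0,tw)$, the metrics induced by $X_v=y+tw$ on $B$ and $S$ are the standard
ones up to $\calO(t^2)$. The mean curvature vector is the Laplacian of the
position vector, so up to $\calO(t^2)$,
\[
H_Q=t\,\Delta w,\qquad H_K=-k\,\Theta+t\,\Delta_Sw,\qquad
n=-\Theta-t\,\del_rw ,
\]
where $r=|y|$. The two computations together give
\[
L(u,w)=\Big(\Delta w,\
P\big[(\Delta_Su+ku)\,\Theta+\Delta_Sw+k\,\del_rw\big]\Big).
\]

Compare this with $L_0(u,w)=\big(\Delta w,\ (\Delta_Su-u)\,\Theta+\Delta_Sw-w\big)$.
The operator $\Delta_S-1$ commutes with the projection onto the harmonics of
each degree. Hence $L_0:\calX\to\calY$ is an isomorphism by \eqref{schauder}:
one solves first for $u$ and $w|_S$, and then for $w$ in $B$. The difference
$L-L_0$ is bounded from $\calX$ to $\{0\}\times\calC^{1,\alpha}(NS)$, so it is
compact as a map to $\calY$. By the Fredholm alternative it suffices to show
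that $L$ is injective.

Suppose $L(u,w)=0$, and let $u_\ell$, $w_\ell$ be the components of degree
$\ell$ of $u$ and $w|_S$. On these, $\Delta_S=-\ell(\ell+k-1)$. Since $w$ is
harmonic, Green's formula shows that the component of degree $\ell$ of
$\del_rw|_S$ is $\ell\,w_\ell$. The boundary equation thus reads
\[
(\ell-1)(\ell+k)\,u_\ell=0\quad(\ell\neq1),\qquad
\ell(\ell-1)\,w_\ell=0\quad(\ell\ge2).
\]
The remaining components $u_1,w_0,w_1$ vanish by the definition of $\calX$.
Therefore $u=0$ and $w|_S=0$, and then $w=0$.
\end{proof}

\section{Construction of constant mean curvature spheres}

We attach an approximate solution to every plane, and then show that it is exact
when the plane is critical for the energy. The constants in $\calO(\cdot)$
depend only on $(M,g)$, $k$, $\alpha$ and $\chi$, and $\e_0$ is decreased when
necessary.

\subsection{Approximate solutions}
Let $\calF$ be the orthonormal frame bundle of $M$, which is compact. A frame
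$e=(e_1,\dots,e_{m+1})$ at $p$ is viewed as an isometry $\RR^{m+1}\to T_pM$. The
map $e\mapsto\Pi=e(\RR^{k+1})$ identifies $G_{k+1}(TM)$ with the quotient of
$\calF$ by $O(k+1)\times O(m-k)$. In the normal coordinates defined by $e$, the
metric has coefficients
\begin{equation}\label{normal}
g^e_{ij}(x)=\delta_{ij}-\tfrac13\,g\big(R(e_i,ex)ex,e_j\big)+\calO(|x|^3).
\end{equation}
For small $\e$ of either sign, and $y\in U$, put
\[
F_{\e,e}(y)=\exp_p(\e\,ey),\qquad
g_{\e,e}=\sum_{i,j} g^e_{ij}(\e y)\,dy^i\,dy^j .
\]
If $\e\ne0$, then $g_{\e,e}=F_{\e,e}^*(\e^{-2}g)$. The family $g_{\e,e}$ is
smooth in $(\e,e,y)$, also at $\e=0$, and $g_{\e,e}-g_0=\calO(\e^2)$ in
$\calC^2(U)$. Moreover,
\begin{equation}\label{sym}
g_{-\e,e}=g_{\e,-e},\qquad g_{\e,e\rho}=\rho^*g_{\e,e}
\quad\text{for }\rho\in O(k+1)\times O(m-k).
\end{equation}

\begin{proposition}\label{approx}
There is a smooth map $v:(-\e_0,\e_0)\times\calF\to\calX$ with the following
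properties, where $Q_{\e,e}=X_{v(\e,e)}(B)$.
\begin{itemize}
\item[(i)] Both $v$ and its derivative with respect to $e$ are $\calO(\e^2)$.
\item[(ii)] $Q_{-\e,e}=Q_{\e,-e}$, and $Q_{\e,e\rho}=\rho^{-1}Q_{\e,e}$ for
$\rho\in O(k+1)\times O(m-k)$.
\item[(iii)] In the metric $g_{\e,e}$, the ball $Q_{\e,e}$ is minimal, and there
is $Z=Z(\e,e)\in\frakk$ such that, pointwise on $S$,
\[
H_K-k\,n=\pi_SZ+\calO(\e^2\|Z\|).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We have $g_{0,e}=g_0$ and $\calM(g_0,0)=0$. By Lemma~\ref{lin}, the implicit
function theorem and the compactness of $\calF$, the equation
\[
\calM(g_{\e,e},v)=0
\]
has exactly one solution $v(\e,e)$ in a fixed small ball about $0\in\calX$
whenever $|\e|<\e_0$, and this solution is smooth in $(\e,e)$. At $\e=0$ we have
$v=0$, and also $\del_\e v=0$ because $\del_\e g_{\e,e}=0$ there. So $v$ is
$\e^2$ times a smooth map, which gives (i).

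The substitution $X_v\mapsto\rho^{-1}\circ X_v\circ\rho$ acts isometrically on
$\calX$. Since $\calK$ is invariant under $\rho$, it carries zeros of
$\calM(\gamma,\cdot)$ to zeros of $\calM(\rho^*\gamma,\cdot)$. Thus (ii) follows
from \eqref{sym} and uniqueness.

Write $D=H_K-k\,n$. The equation $\calM=0$ says that $\pi_BH_Q=0$ and that
$\pi_SD=\pi_SZ$ for some $Z\in\frakk$. The vectors $H_Q$ and $D$ are
$g_{\e,e}$-normal to $Q$ and $K$ respectively. By (i), these normal spaces are
within $\calO(\e^2)$ of the Euclidean normal spaces of $B$ and $S$. Hence
\[
|H_Q-\pi_BH_Q|\le C\e^2\,|\pi_BH_Q|,\qquad |D-\pi_SD|\le C\e^2\,|\pi_SD|,
\]
which gives (iii).
\end{proof}

\begin{remark}
This is the counterpart of \cite[Proposition 3.1]{MPZ}. There the error
$H_K-k\,n$ is written in a normal frame adapted to $Q$ instead of the Euclidean
one. The two frames differ by $\calO(\e^2)$, so either choice leads to (iii).
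Only (i)--(iii) are used below.
\end{remark}

\subsection{The variational argument}
By (ii), for $0<\e<\e_0$ the embedded ball and sphere
\[
Q_\e(\Pi)=F_{\e,e}(Q_{\e,e}),\qquad K_\e(\Pi)=\del Q_\e(\Pi)
\]
depend on $e$ only through $\Pi$. For $|\e|<\e_0$, let $E(\Pi,\e)$ be the energy
$\calE_k(Q_{\e,e})$ in the metric $g_{\e,e}$. By \eqref{sym} and (ii), this is a
well defined smooth function on $G_{k+1}(TM)\times(-\e_0,\e_0)$. It is even in
$\e$, because $e$ and $-e$ define the same plane. For $\e>0$, in terms of $g$,
\[
E(\Pi,\e)=\e^{-k}\Big(\Vol_k\big(K_\e(\Pi)\big)
-\frac k\e\,\Vol_{k+1}\big(Q_\e(\Pi)\big)\Big).
\]
Define
\begin{equation}\label{Psi}
\Psi(\Pi,\e)=\frac{2(k+3)}{\e^2}\Big(1-\frac{E(\Pi,\e)}{|B|}\Big).
\end{equation}

\begin{lemma}\label{exp}
The function $\Psi$ extends smoothly across $\e=0$. It is even in $\e$, and
$\Psi(\cdot,0)=\calR_{k+1}$.
\end{lemma}

\begin{proof}
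Let $I(\e,e,v)$ be the energy $\calE_k(X_v(B))$ in the metric $g_{\e,e}$. It is
smooth, and $D_vI(0,e,0)=0$ by \eqref{var}. Since $v(\e,e)=\calO(\e^2)$, the
mean value theorem gives $E(\Pi,\e)=I(\e,e,0)+\calO(|\e|^3)$.

By \eqref{normal}, the volume density which $g_{\e,e}$ induces on $B$ is
\[
1-\frac{\e^2}{6}\,q(y)+\calO(|\e|^3),\qquad
q(y)=\sum_{i=1}^{k+1}g\big(R(e_i,ey)ey,e_i\big).
\]
By the Gauss lemma, $\del_r$ is a unit normal to $S$ for $g_{\e,e}$, so the same
function is the density on $S$. The quadratic form $q$ on $\RR^{k+1}$ has trace
$\calR_{k+1}(\Pi)$, and $S$ has volume $(k+1)|B|$. Therefore
$\int_Sq=|B|\,\calR_{k+1}(\Pi)$ and $\int_Bq=\frac1{k+3}\int_Sq$, so that
\begin{align*}
E(\Pi,\e)&=|B|-\frac{\e^2}{6}\Big(1-\frac{k}{k+3}\Big)|B|\,\calR_{k+1}(\Pi)
+\calO(|\e|^3)\\
&=|B|\Big(1-\frac{\e^2}{2(k+3)}\,\calR_{k+1}(\Pi)\Big)+\calO(|\e|^3).
\end{align*}
As $E$ is smooth and even in $\e$, Taylor's formula completes the proof.
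\end{proof}

\begin{proposition}\label{crit}
If $0<\e<\e_0$ and $\Pi$ is a critical point of $E(\cdot,\e)$, then $Q_\e(\Pi)$
solves \eqref{cmc} in $(M,g)$ with $h=k/\e$.
\end{proposition}

\begin{proof}
Choose a frame $e$ over $\Pi$, and let $Z(y)=a+Ay$ be the field given by (iii).
We move the frame in the direction of $Z$. That is, we take a curve of frames
$e(t)$ with $e(0)=e$, whose base point has initial velocity $\e\,ea$ and whose
covariant derivative at $t=0$ is $eA$. Let $\Pi(t)$ be the corresponding planes.
We work in the fixed chart $F_{\e,e}$, with the metric $g_{\e,e}$.

The curves $s\mapsto F_{\e,e(t)}(sy)$ are geodesics. Hence
$\del_tF_{\e,e(t)}(y)|_{t=0}$ is, in this chart, the value $J(1)$ of the Jacobi
field along $s\mapsto sy$ with $J(0)=a$ and $J'(0)=Ay$. Since
$g_{\e,e}-g_0=\calO(\e^2)$ in $\calC^2$, the Jacobi equation has the form
$J''=\calO(\e^2)J+\calO(\e^2)J'$. Thus
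\[
J(1)=a+Ay+\calO(\e^2\|Z\|).
\]
By (i), we also have $v=\calO(\e^2)$ and
$\del_tv(\e,e(t))|_{t=0}=\calO(\e^2\|Z\|)$. The parametrizations
$F_{\e,e(t)}\circ X_{v(\e,e(t))}$ of the balls $Q_\e(\Pi(t))$ therefore have
initial velocity
\[
V=Z+\calO(\e^2\|Z\|).
\]
Now \eqref{var} and (iii) give
\begin{align*}
0=\frac{d}{dt}E(\Pi(t),\e)\Big|_{t=0}
&=-\int_S\langle\pi_SZ,Z\rangle+\calO(\e^2\|Z\|^2)\\
&=-\big(1+\calO(\e^2)\big)\|Z\|^2 .
\end{align*}
So $Z=0$, and (iii) becomes $H_Q=0$, $H_K=k\,n$. Passing from $\e^{-2}g$ to $g$
replaces $k$ by $k/\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (a) is Lemma~\ref{exp}. For $\e>0$, the functions $\Psi(\cdot,\e)$ and
$E(\cdot,\e)$ have the same critical points. At such a point, $K_\e(\Pi)$ has
constant mean curvature $k/\e$ by Proposition~\ref{crit}. In the chart
$F_{\e,e}$, the sphere $\calS^k_\e(\Pi)$ is $S$, and $K_\e(\Pi)$ is $X_v(S)$ with
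$v=\calO(\e^2)$ in $\calC^{2,\alpha}$. The Appendix shows that $K_\e(\Pi)$ is
then a normal graph with the same bound, and that $K_\e(\Pi)$ and $Q_\e(\Pi)$
are smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $\Psi$ is smooth, and $\Pi$ is a nondegenerate critical point of
$\Psi(\cdot,0)$. By the implicit function theorem, for small $|\e|$ the function
$\Psi(\cdot,\e)$ has a unique critical point $\Pi_\e$ near $\Pi$, and it depends
smoothly on $\e$. Since $\Psi$ is even, $\Pi_{-\e}=\Pi_\e$, and hence
$\operatorname{dist}(\Pi_\e,\Pi)\le C\e^2$. Apply Theorem~\ref{T2}(b) to
$\Pi_\e$.
\end{proof}

\section{Appendix}

We work in $(U,g_{\e,e})$, with $Q=Q_{\e,e}$ and $K=X_v(S)$.

\subsection{Normal graphs}
The normal exponential map of $S$ depends smoothly on $(\e,e)$, also at $\e=0$.
On a fixed neighbourhood of $S$ it therefore has an inverse
$y\mapsto(\sigma(y),\xi(y))$ whose derivatives of each order are bounded
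uniformly in $(\e,e)$. Here $\sigma(y)\in S$, the vector $\xi(y)$ is normal to
$S$ at $\sigma(y)$, and $(\sigma,\xi)=(\mathrm{id},0)$ on $S$. By (i), both
$\sigma\circ X_v-\mathrm{id}$ and $\xi\circ X_v$ are $\calO(\e^2)$ in
$\calC^{2,\alpha}(S)$. So $\sigma\circ X_v$ is a diffeomorphism of $S$ whose
inverse is bounded in $\calC^{2,\alpha}$. Thus $K$ is the normal graph of
$\xi\circ X_v\circ(\sigma\circ X_v)^{-1}$, which is $\calO(\e^2)$ in
$\calC^{2,\alpha}$.

\subsection{Smoothness}
We use the following facts \cite[Theorems 6.17 and 6.19]{GT}. Let $j\ge2$. A
$\calC^{2,\alpha}$ solution of a scalar, linear, uniformly elliptic second order
equation, with coefficients and right side in $\calC^{j-1,\alpha}$, is of class
$\calC^{j+1,\alpha}$ in the interior. It is of this class up to the boundary if
the domain and the boundary values are.

If the graph of a vector-valued function $f(x)$ has mean curvature vector $H$,
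then
\begin{equation}\label{graph}
\sum_{a,b}\gamma^{ab}\,\del_a\del_bf=\beta(x,f,Df,H),
\end{equation}
where $\gamma^{ab}(x,f,Df)$ is the inverse of the induced metric and $\beta$ is
smooth. This is a scalar elliptic equation for each component of $f$.

Suppose that $Q$ solves \eqref{cmc} and is of class $\calC^{j,\alpha}$ up to the
boundary, as it is for $j=2$. Then $H_K=k\,n$ is of class $\calC^{j-1,\alpha}$.
Applying \eqref{graph} to local graph representations of $K$ shows that $K$ is
of class $\calC^{j+1,\alpha}$. Now $Q$ is a graph over a domain of $\RR^{k+1}$,
and this domain and the boundary values are as regular as $K$. So \eqref{graph}
with $H=0$ shows that $Q$ is of class $\calC^{j+1,\alpha}$ up to the boundary.
By induction, $Q$ and $K$ are smooth.

\end{document}
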